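\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\game}{\mathsf{G}}
\newcommand{\reg}{\mathsf{H}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\TWOEXP}{\mathsf{2EXPTIME}}
\newcommand{\code}{\mathit{code}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\St}{\mathit{State}}
\newcommand{\Fwd}{\mathit{Fwd}}
\newcommand{\Back}{\mathit{Back}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}

\title{The Exact Complexity of Window Stability\\ in Graphs and Games}
\author{Claude}
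\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A window-stability objective asks that the average reward in every window of length $W$ starting at a multiple of $D$ lies between two given bounds. Br\'azdil, Forejt, Ku\v{c}era and Novotn\'y proved that solving such objectives is $\PSPACE$-hard for games and $\NP$-hard for graphs when all numbers are unary. We show that these problems are $\EXPTIME$-complete and $\PSPACE$-complete, and that they become $\TWOEXP$-complete and $\EXPSPACE$-complete when $W$ is binary. Rewards $0$ and $1$ and a lower bound alone suffice, and in the binary case the game can be fixed. We also determine the deterministic time needed for games, up to a polynomial factor and with no complexity assumption. For rewards of fixed dimension $k$ bounded by $R$, it is $(RD+1)^{kW/D}$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

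Games on finite graphs model a controller that interacts with an adversarial environment, and the mean payoff is the usual measure of the controller's long-run performance. A good mean payoff does not exclude long periods in which the system delivers far too little or far too much. To rule these out, Br\'azdil, Forejt, Ku\v{c}era and Novotn\'y~\cite{BFKN} introduced \emph{window-stability objectives}. Such an objective places a checkpoint at every $D$-th state of a run, and requires the average reward of the $W$ states starting at each checkpoint to lie in an interval $[\mu,\nu]$. The simplest example is the requirement that at least $t$ of any $W$ consecutive steps are successful.

For $k$-dimensional rewards bounded by $R$, the algorithm of~\cite{BFKN} takes time $(RW)^{2kW/D}$, up to factors polynomial in $W$ and the size of the game. The main theorem of that paper says that the problem is $\PSPACE$-hard for games and $\NP$-hard for graphs even if $k=1$ and all numbers are unary. For binary numbers, games are shown to be $\EXPTIME$-hard. These results leave a gap in all four cases, and they do not determine the best possible running time. We settle both questions.

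\begin{center}
\begin{tabular}{l|l|l}
 & Bounds from~\cite{BFKN} & This paper\\ \hline
graphs, unary & $\NP$-hard, in $\EXPTIME$ & $\PSPACE$-complete\\
games, unary & $\PSPACE$-hard, in $\EXPTIME$ & $\EXPTIME$-complete\\
graphs, binary & $\NP$-hard, in $\TWOEXP$ & $\EXPSPACE$-complete\\
games, binary & $\EXPTIME$-hard, in $\TWOEXP$ & $\TWOEXP$-complete
\end{tabular}
\end{center}

\noindent
\textbf{Our contribution} has four parts.

\smallskip\noindent
(A) We prove the completeness results in the table (Theorem~\ref{thm-complete}). Hardness holds already for the requirement ``at least $t$ of any $3t+1$ consecutive states have reward~$1$''. In the binary case it holds for one fixed game and one fixed graph, so that $t$ is the only input.

\smallskip\noindent
(B) The same results hold if the total reward of a window must be $t$ or $t+1$. If only one value is allowed, the unary problem is $\PSPACE$-complete for games and $\NP$-complete for graphs (Proposition~\ref{prop-exact}). So the complexity jumps at the first unit of tolerance.

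\smallskip\noindent
(C) Games can be solved in time $(RD+1)^{kW/D}$ up to a polynomial factor (Theorem~\ref{thm-upper}), and this is optimal. For every fixed $k$ and \emph{all} values of $R$, $D$ and $W/D\geq 2$, every deterministic algorithm makes more than $(RD+1)^{kW/D}$ steps on some game of size polynomial in $R$ and $W$ (Theorem~\ref{thm-time}). The bound is unconditional and holds for random access machines. For rewards in $\{0,1\}$ and $D=1$, the optimal time is thus $2^W$ up to a polynomial factor.

\smallskip\noindent
(D) Strategies may need about $(RD+1)^{kW/D}$ memory elements already in graphs. The time bound $2^W$ also has the optimal base for graphs, assuming the Strong Exponential Time Hypothesis (Corollary~\ref{cor-graphs}). We prove no unconditional time bound for graphs; a superpolynomial one in the unary case would separate $\mathsf{P}$ from $\PSPACE$.

\smallskip\noindent
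\textbf{Related work.}
The closest work is~\cite{BFKN}, whose reduction uses overlapping windows to make a player repeat one truth assignment forever. We take from it the idea of using the window as storage. Our constructions make this storage rewritable, control it by a lower bound alone, and use almost all of its capacity.

Window objectives for mean payoff go back to Chatterjee, Doyen, Randour and Raskin~\cite{CDRR}. Their windows may close early, and the one-dimensional problem with unary window size is solvable in polynomial time. Constraints on the weight of path fragments have been added to temporal logic in~\cite{BKKW}, and local stability in Markov decision processes is studied in~\cite{KKKMR}. Feeken and Fr\"anzle~\cite{FF} give heuristics against the state explosion caused by constraints of the form ``at least $t$ out of $W$ moves''. Pinwheel scheduling, which has many window constraints and no graph, was recently shown to be $\PSPACE$-complete~\cite{Pinwheel}. We are not aware of an earlier improvement of the bounds in the table.

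Unconditional time bounds for games, with an unspecified constant in the exponent, appear in~\cite{AIK}. To obtain the exact exponent we adapt two known tools. The first is the simulation of random access machines by cyclic circuits, due to Heath, Kolesnikov and Ostrovsky~\cite{HKO} and Heath~\cite{Heath}. The second is the symmetric chain decomposition of~\cite{BTK}, in the bracket form of~\cite{GK}; its stability under one-bit changes was observed by Benjamini, Cohen and Shinkar~\cite{BCS}. The versions we need are proved in the appendix.

\section{Preliminaries}
\label{sec-prelims}

A \emph{game} $\game=(S,(S_\Box,S_\Diamond),E)$ is a finite directed graph in which every state has a successor and belongs to Player~$\Box$ or Player~$\Diamond$. It is called a \emph{graph} if $S_\Diamond=\emptyset$. Starting from an initial state, the owner of the current state repeatedly chooses a successor, which produces an infinite \emph{run}. A \emph{strategy} makes the choices of one player as a function of the history. A strategy of Player~$\Box$ \emph{achieves} an objective if all runs consistent with it satisfy the objective.

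A \emph{window-stability objective} is a tuple $\Phi=(W,D,\varrho,\mu,\nu)$, where $D$ divides $W$, $\varrho\colon S\to\{0,\dots,R\}^k$ with $R\geq1$, and $\mu,\nu\in\mathbb{Q}^k$. The \emph{window sums} of a run $s_0,s_1,\dots$ are the vectors $\sum_{j=0}^{W-1}\varrho(s_{iD+j})$ for $i\geq0$. The run satisfies $\Phi$ if all its window sums lie componentwise between $W\mu$ and $W\nu$. Throughout the paper we put
\[
  \ell=W/D \qquad\text{and}\qquad N=RD+1 .
\]
A \emph{multi-objective} is a finite conjunction of window-stability objectives. An \emph{instance} $(\game,s,\Phi)$ is \emph{positive} if Player~$\Box$ can achieve $\Phi$ from $s$, and to \emph{solve} it means to decide whether it is positive. As in~\cite{BFKN}, an instance is \emph{small} if $k=1$ and none of $W$, $R$, and the numerators and denominators of $\mu,\nu$ exceeds $|S|$.

Our main reductions produce only games of the following two kinds.

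\begin{definition}
Fix $W$, $D$ and an integer $t\geq1$. A game with rewards and an initial state is \emph{$t$-stable} if Player~$\Box$ can keep all components of all window sums in $\{t,t+1\}$. It is \emph{$t$-deficient} if she cannot keep them all at least $t$.
\end{definition}

For such a game, the instance with $\mu=t/W$ and any $\nu\geq(t+1)/W$ in each component is positive iff the game is $t$-stable. The choice $\nu=R$ amounts to having no upper bound. In all constructions, the \emph{sink} is a state with reward zero whose only edge is a loop. A run that enters the sink has a window sum below~$t$.

Running times refer to the deterministic word RAM. This is a unit-cost machine with indirect addressing and a fixed finite set of polynomial-time computable operations, including the usual ones. A computation of $T$ steps on an input of length $n$ handles only numbers of $O(\log(n+T))$ bits. Games are given explicitly, and an algorithm reads its whole input.

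\section{The Complexity of Window-Stability Objectives}
\label{sec-classes}

Section~\ref{sec-algorithm} gives the upper bounds, and Section~\ref{sec-hardness} shows that the resulting complexity classes are the right ones.

\subsection{Solving Games with Fewer Memory Elements}
\label{sec-algorithm}

The following is the product construction of~\cite[Section~3.1]{BFKN} with a more economical memory. We store the reward collected between consecutive checkpoints, instead of the reward collected since each checkpoint.

\begin{theorem}
\label{thm-upper}
Violations of a window-stability objective are detected by a deterministic automaton with at most $W\cdot N^{k\ell}$ memory elements. Games with this objective are solvable in time $N^{k\ell}$ multiplied by a polynomial in $W$ and the input size.

Multi-objectives are solvable in $\TWOEXP$ for games and in $\EXPSPACE$ for graphs. If all ratios $W/D$ are polynomially bounded, they are solvable in $\EXPTIME$ and $\PSPACE$, respectively.
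\end{theorem}

\begin{proof}
Cut a run into blocks of $D$ states. The total reward of a block, or of a prefix of a block, belongs to $\{0,\dots,N-1\}^k$, and a window consists of $\ell$ consecutive blocks. The automaton stores the position in the current block, the number of completed blocks capped at $\ell-1$, the sums of the last $\ell-1$ completed blocks, and the partial sum of the current block. This gives $D\ell N^{k\ell}$ memory elements and allows each window to be checked when it ends.

Player~$\Box$ achieves the objective iff she can avoid violations in the product of the game and the automaton. This safety game has $O(|E|\,W N^{k\ell})$ edges, and the standard attractor algorithm solves it in linear time.

For a multi-objective, take the product with all the automata. A state of the product has $O\big(\log|S|+\sum_i(\log W_i+k_i\ell_i\log N_i)\big)$ bits. This number is at most exponential in the input size, and it is polynomial if all $\ell_i$ are. The bounds for games follow. For a graph, guess a path without violations that is longer than the number of product states, storing only the current state and a counter, and apply Savitch's theorem.
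\end{proof}

\subsection{Matching Lower Bounds}
\label{sec-hardness}

\begin{theorem}
\label{thm-complete}
Solving window-stability objectives is
\begin{enumerate}
\item $\EXPTIME$-complete for games and $\PSPACE$-complete for graphs on small instances;
\item $\TWOEXP$-complete for games and $\EXPSPACE$-complete for graphs when numbers are encoded in binary.
\end{enumerate}
Hardness holds for rewards in $\{0,1\}$, $D=1$, $W=3t+1$ and $\mu=t/W$, both with $\nu=(t+1)/W$ and with $\nu=1$. In item~2, the game or graph, its rewards and its initial state can be fixed.
\end{theorem}

The proof rests on the following lemma. It says that a lower bound on window sums can forbid arbitrary pairs of distinct letters at distance $n$, using a code that does not depend on~$n$.

\begin{lemma}
\label{lem-code}
Let $\Lambda$ be a finite alphabet, and let $F=\{(a_1,b_1),\dots,(a_f,b_f)\}\subseteq\Lambda^2$ satisfy $a_j\neq b_j$ for all $j$. There is a map $\code\colon\Lambda\to\{0,1\}^{3(f+1)}$, all of whose values begin with $010$, with the following property. Let $n\geq1$, $t=n(f+1)$, $W=3t+1$, and $\alpha_0\alpha_1\ldots\in\Lambda^\omega$. Consider the factors of length $W$ of $\code(\alpha_0)\code(\alpha_1)\ldots$
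\begin{itemize}
\item If $(\alpha_i,\alpha_{i+n})\notin F$ for all $i$, then each factor contains $t$ or $t+1$ ones.
\item Otherwise, some factor contains only $t-1$ ones.
\end{itemize}
\end{lemma}

\begin{proof}
For $a\in\Lambda$ put $o_0(a)=1$. For $1\leq j\leq f$, let $o_j(a)$ be $0$ if $a=a_j$, $2$ if $a=b_j$, and $1$ otherwise. The word $\code(a)$ consists of triples numbered $0,\dots,f$. Triple $j$ is $100$, $010$ or $001$ according to whether $o_j(a)$ is $0$, $1$ or $2$.

Number the positions and the ones of the coded word from zero. For $m=i(f+1)+j$ with $0\leq j\leq f$, the $m$-th one is at position $p_m=3m+o_j(\alpha_i)$. Hence
\[
  p_{m+t}-p_m=3t+o_j(\alpha_{i+n})-o_j(\alpha_i).
\]
This equals $W+1$ if $j\geq1$ and $(\alpha_i,\alpha_{i+n})=(a_j,b_j)$, and it is at most $W$ otherwise. In the former case, the $W$ positions strictly between $p_m$ and $p_{m+t}$ contain $t-1$ ones.

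Suppose that $p_{m+t}-p_m\leq W$ for all $m$, and consider the factor starting at position $u$. If $u\leq p_0$, it contains $p_0,\dots,p_{t-1}$, because $p_{t-1}\leq3t-1$. Otherwise, let $m$ be maximal with $p_m<u$. Then $p_{m+t}\leq u+W-1$, so the factor contains $p_{m+1},\dots,p_{m+t}$. Finally, $p_{m+t+1}-p_m\geq3(t+1)-2=W$ for all $m$, so no factor contains $t+2$ ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complete}]
The upper bounds follow from Theorem~\ref{thm-upper}. For the lower bounds, recall that alternating polynomial space equals $\EXPTIME$ and alternating exponential space equals $\TWOEXP$~\cite{CKS}. We may assume that all branches of the machines halt.

\emph{Ring machines.}
A ring machine has a circular tape of $n$ cells over an alphabet $\Gamma$, and finitely many states, each owned by a player. In state $q$ scanning $r$, the owner of $q$ picks a transition $(q,r,w,q')$. The machine writes $w$, enters $q'$, and moves to the next cell. Player~$\Box$ wins infinite plays, and loses whenever no transition is available.

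A ring machine simulates an alternating Turing machine whose tape fits into the ring. Accepting states loop, and rejecting states have no transitions. For a move to the left, the machine writes a marker and goes once around the ring, carrying one symbol in its state and shifting the tape by one cell. When it returns to the marker, it carries the symbol of the left neighbour and proceeds as if it were scanning this symbol. The ring machine does not depend on $n$, and it needs no states of Player~$\Diamond$ if the Turing machine has no universal states.

On input $x$, the initial tape consists of the symbol $\$$, the word $x$, and at least one blank. We may assume that the initial state $q_0$ is never entered again, that its only transition reads $\$$ and replaces it by an endmarker, and that no other transition reads $\$$.

\emph{The game.}
Extend the machine by a \emph{loader}, whose states belong to Player~$\Box$. Its transitions read a fresh symbol $\bot$. They write $\$$, then $x$, and then as many blanks as Player~$\Box$ chooses, entering $q_0$ with the last blank. Apply Lemma~\ref{lem-code} to $\Lambda=(\Gamma\cup\{\bot\})\times\Gamma\times\{0,1\}$ and
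\[
  F=\big\{\big((r,w,\pi),(r',w',\pi')\big)\ \big|\ \pi\neq\pi'\text{ and }r'\neq w\big\}.
\]
For each state $q$ of the extended machine and each $\pi\in\{0,1\}$, the game has a state $(q,\pi)$ of Player~$\Box$ with reward $0$. There she announces a symbol $r$ by moving to $(q,\pi,r)$, which has reward $1$ and belongs to the owner of $q$. For each transition $(q,r,w,q')$, a path of fresh states of Player~$\Box$ leads from $(q,\pi,r)$ to $(q',1-\pi)$. Their rewards are the bits of $\code(r,w,\pi)$ after the first two. If there is no such transition, the only edge from $(q,\pi,r)$ leads to the sink. The game starts in the first state of the loader with $\pi=0$. It does not depend on $n$.

\emph{Correctness.}
Let $n\geq|x|+2$ be odd, and take $t$ and $W$ from Lemma~\ref{lem-code}. The rewards of a run avoiding the sink spell the code of a word with letters $(r_i,w_i,i\bmod2)$. Since $n$ is odd, all window sums of this run belong to $\{t,t+1\}$ if
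\begin{equation}
\label{eq-read}
  r_{i+n}=w_i\qquad\text{for all }i\geq0,
\end{equation}
and some window sum is below $t$ otherwise.

Suppose that Player~$\Box$ wins the ring machine on $x$ with $n$ cells. In the game she stops the loader after exactly $n$ transitions, then announces the true tape symbols and follows her winning strategy. This avoids the sink and ensures~\eqref{eq-read}, so the game is $t$-stable.

Conversely, suppose that she has a strategy keeping all window sums at least $t$. Every resulting run avoids the sink and satisfies~\eqref{eq-read}. In particular $r_n=w_0=\$$, so transition number $n$ is the one leaving $q_0$. Hence the loader makes exactly $n$ transitions and writes the correct initial tape. By~\eqref{eq-read}, all later announcements are true. Player~$\Diamond$ then has the same choices as in the ring machine, so Player~$\Box$ wins the ring machine. Thus the game is $t$-deficient whenever she loses the ring machine.

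\emph{The two encodings.}
For item~1, take an alternating polynomial-space machine and a sufficiently large odd $n$ polynomial in $|x|$. Adding $W$ unreachable states makes the instance small.

For item~2, padding gives a $\TWOEXP$-complete language decided in alternating space $2^{|y|}$ on input $y$. Let $x$ be empty. Use a machine that counts its $n$ cells in binary, reads the result as $1y1$, and runs the decision procedure on $y$. The game is now fixed. The reduction maps $y$ to $t=n(f+1)$, where $n$ has binary expansion $1y1$. This $n$ is odd and exceeds $2^{|y|+1}$, so the tape is long enough.

Machines without universal states give the two results for graphs.
\end{proof}

Theorem~\ref{thm-complete} also gives the complexity of a multi-objective in conjunction with a one-dimensional mean-payoff threshold. For games, the upper bounds follow from~\cite[Section~3.1]{BFKN}, where this problem is solved in time polynomial in the size of the game, the largest reward, and $\prod_iW_i(R_iW_i)^{k_i\ell_i}$. For graphs, it suffices to guess a path to a cycle in the product of Theorem~\ref{thm-upper}, both without violations, and to add up the rewards along the cycle.

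We close this section with the case of zero tolerance.

\begin{proposition}
\label{prop-exact}
Solving small instances with $\mu=\nu$ is $\PSPACE$-complete for games and $\NP$-complete for graphs.
\end{proposition}

\begin{proof}
All window sums are equal iff the sequence of block sums has period $\ell$. So the first $W$ states of a run prescribe all later block sums. Whether Player~$\Box$ can enforce these is a safety game of polynomial size, whose positions record a state, the time modulo $W$, and a partial block sum. Playing the first $W$ steps, checking their sum and solving this safety game takes alternating polynomial time, and nondeterministic polynomial time for graphs.

For hardness, take a prenex quantified Boolean formula with $n$ variables and a matrix of $m$ clauses. A \emph{round} has, for each variable, a choice state with reward $0$ followed by two states with rewards $1,0$ (true) or $0,1$ (false). In round $0$, the choice states are owned according to the quantifiers. Then rounds $1,\dots,m$ repeat cyclically and belong to Player~$\Box$. Round $j$ remembers whether clause $j$ has been satisfied, and leads to the sink if it has not. Put $W=3n$, $D=1$ and $\mu=\nu=1/3$. A run satisfies the objective iff all rounds choose the same assignment and this assignment satisfies all clauses. Existential formulas give graphs.
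\end{proof}

\section{The Optimal Running Time}
\label{sec-time}

The code of Lemma~\ref{lem-code} uses only a fraction of the capacity of a window. In this section we remove this loss and show that the factor $N^{k\ell}$ in Theorem~\ref{thm-upper} is necessary.

\begin{theorem}
\label{thm-time}
For every $k\geq1$ there is a constant $c$ such that the following holds. For every deterministic algorithm $\calA$ that solves window-stability objectives for games, there is a constant $K$ such that, for all $R,D\geq1$ and $\ell\geq2$, the algorithm makes more than
\[
  N^{k\ell}=(RD+1)^{kW/D}
\]
steps on some instance with at most $K(\ell N)^c$ states, rewards in $\{0,\dots,R\}^k$, checkpoint distance $D$, and $W=\ell D$. The instance has $\mu=t/W$ in each component, where $t=\lfloor RW/2\rfloor$, and either $\nu=(t+1)/W$ or $\nu=R$ may be prescribed.
\end{theorem}

We use an intermediate model whose storage is measured exactly.

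\begin{definition}
A \emph{register game} $\reg$ with $m$ digits in base $N$ has a register $x\in\{0,\dots,N-1\}^m$, initially zero, and finitely many control states, one of them initial. Each control state is one of the following:
\begin{itemize}
\item a \emph{choice}, whose owner picks one of its successors;
\item a \emph{test} of a digit $x_j$, with one successor for each possible value;
\item an \emph{assignment} $x_j:=a$, with one successor;
\item the \emph{bad} state.
\end{itemize}
Player~$\Box$ \emph{wins} $\reg$ if she can avoid the bad state forever. We write $|\reg|$ for the number of control states.
\end{definition}

A subroutine that works on the register with logarithmically many additional bits can be built into the control. This multiplies the number of control states by a polynomial.

\subsection{Storing a Register in a Window}
\label{sec-register}

\begin{proposition}
\label{prop-register}
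Fix $k$. Let $R,D\geq1$, $\ell\geq2$, $W=\ell D$ and $t=\lfloor RW/2\rfloor$. From a register game $\reg$ with $k\ell$ digits in base $N=RD+1$ one can construct, in time polynomial in $|\reg|$, $\ell$ and $N$, a game with rewards in $\{0,\dots,R\}^k$ that is $t$-stable if Player~$\Box$ wins $\reg$ and $t$-deficient otherwise. If Player~$\Diamond$ owns no state of $\reg$, the result is a graph.
\end{proposition}

Put $Q=N-1$, $L=\ell Q=RW$ and $X=\{0,\dots,Q\}^\ell$. Write $|x|$ for the sum of the entries of $x\in X$, and let $Y=\{y\in X\mid |y|=t\}$. Since window sums must be almost constant, a window can hold elements of $Y$, but not arbitrary elements of $X$. The next lemma, proved in Appendix~\ref{app-register}, shows that this costs little.

\begin{lemma}
\label{lem-balance}
There is a map $\enc\colon X\to Y$ with the following properties.
\begin{enumerate}
\item With $O(\log L)$ bits of workspace, one can compute $\enc(x)$ from $x$, and $x$ from $\enc(x)$ and~$|x|$.
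\item If $\|x-x'\|_1=1$, then $\|\enc(x)-\enc(x')\|_1\leq6$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-register}]
\emph{Step 1: replacing assignments by shifts.}
For $1\leq j\leq\ell$, the \emph{shift at $j$} of $y\in Y$ adds one to $y_j$ and subtracts one from $y_{j+1}$, where indices are cyclic. It is \emph{legal} if the result belongs to $Y$.

Legal shifts can transfer one unit from any position $j$ with $y_j>0$ to any other position $i$ with $y_i<Q$. Indeed, let $p$ be the first position after $i$, in cyclic order, with $y_p>0$. The shifts at $p-1,p-2,\dots,i$ carry one unit from $p$ to $i$ through empty positions. If $p\neq j$, then now $y_p<Q$, and we repeat with $p$ in the role of $i$.

Split the register of $\reg$ into $k$ parts from $X$. Represent each part $x$ by $\enc(x)$, and keep $|x|$ in the control. By Lemma~\ref{lem-balance}(1), a test becomes a subroutine with logarithmic workspace. An assignment is a sequence of changes from $x$ to some $x'$ with $\|x-x'\|_1=1$. For each change, a subroutine computes the differences between $\enc(x)$ and $\enc(x')$. By Lemma~\ref{lem-balance}(2), they amount to at most three transfers, which are stored in the control and then performed.

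We obtain a game $\reg'$ of polynomial size with the same winner as $\reg$. It has $k$ registers ranging over $Y$, and it updates them only by legal shifts.

\emph{Step 2: enforcing a row by a checksum.}
We first build a game with rewards in $\{0,\dots,Q\}^k$, window size $\ell$ and checkpoint distance $1$. Each component of the reward holds one register of $\reg'$. Consider one component, and cut its sequence of rewards into \emph{rows} of length $\ell$. For a row $y$, put $P_i(y)=y_1+\dots+y_i$ and $A(y)=\sum_{i=1}^{\ell}P_i(y)$. If $y'$ is the row after $y$, the window ending at position $i$ of $y'$ has sum
\begin{equation}
\label{eq-rows}
  \sigma_i=|y|-P_i(y)+P_i(y')\qquad(1\leq i\leq\ell).
\end{equation}
Every window except the first is of this form. By~\eqref{eq-rows}, the row $y$ and the numbers $\sigma_i$ determine $y'$, and
\[
  \sigma_1+\dots+\sigma_\ell=\ell\,|y|-A(y)+A(y').
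\]
We subject $y'$ to one of two checks.
\begin{itemize}
\item The \emph{plain check} requires $\sum_i\sigma_i=\ell t$.
\item The \emph{$j$-check} requires $\sum_i\sigma_i=\ell t+1$ and $\sigma_j=t+1$.
\end{itemize}
Both can be evaluated from $|y|$, $A(y)$, $A(y')$, $P_j(y)$ and $P_j(y')$. Provided that all $\sigma_i\geq t$, the plain check forces $\sigma_i=t$ for all $i$, and the $j$-check forces $\sigma_j=t+1$ and $\sigma_i=t$ for $i\neq j$. So a few small numbers determine the whole row.

\emph{Step 3: the game.}
The game starts with a path of $\ell$ states that spells the initial registers of $\reg'$. Suppose that the last row is $y\in Y$. One step of $\reg'$ is simulated by three rows $y^1,y^2,y^3$. The rows $y^1$ and $y^3$ get the plain check. The row $y^2$ gets the $j$-check if the step is a shift at $j$ of this register, and the plain check otherwise. Writing $e_i$ for the unit vectors and solving~\eqref{eq-rows} for the forced values $\sigma_i$, we get:
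\begin{center}
\begin{tabular}{l|ccc}
 & $y^1$ & $y^2$ & $y^3$\\ \hline
no shift & $y$ & $y$ & $y$\\
shift at $j<\ell$ & $y$ & $y+e_j-e_{j+1}$ & $y+e_j-e_{j+1}$\\
shift at $\ell$ & $y$ & $y+e_\ell$ & $y+e_\ell-e_1$
\end{tabular}
\end{center}
Since the shifts of $\reg'$ are legal, all these rows belong to $X$. In each case $y^3$ is the new value of the register.

A state of the game records the control state of $\reg'$, the position within the three rows, and its own reward vector. For each component it also records the first entry of the current row and the finished or partial values of $|\cdot|$, $A$ and $P_j$ needed for the checks. (The index $j$ is known before $y^1$ starts.) If the control state is a test, the tested entry of $y^1$ is recorded as well. There are $|\reg'|\cdot(\ell N)^{O(k)}$ such states.

Player~$\Box$ chooses all entries of the rows, except for the first entry of $y^1$, which is copied from the recorded first entry of $y$. A failed check leads to the sink. Otherwise, the edge leaving the last state of $y^3$ selects the next control state, and nothing else. If the current control state is a choice, its owner picks this edge. In all other cases the edge is determined. The bad state leads to the sink.

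If Player~$\Box$ wins $\reg'$, she follows her strategy and plays the rows of the table. They pass all checks, and all window sums belong to $\{t,t+1\}$. Conversely, suppose that she keeps all window sums at least $t$. Then the sink is avoided and all checks pass. By induction, the rows are those of the table, so every resulting run simulates a play of $\reg'$ that avoids the bad state. Player~$\Diamond$ has exactly his choices from $\reg'$. Hence Player~$\Box$ wins $\reg'$.

Finally, replace each state by a path of $D$ states whose rewards lie in $\{0,\dots,R\}^k$ and add up to the original reward. This is possible because $Q=RD$. The path inherits the owner, and its last state inherits the outgoing edges. The checkpoints are exactly the first states of these paths, so the window sums are unchanged.
\end{proof}

Proposition~\ref{prop-register} already has consequences for graphs. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} implies that, for every $\varepsilon>0$, satisfiability of CNF formulas with $n$ variables cannot be decided in time $2^{(1-\varepsilon)n}$ multiplied by a polynomial in the formula size.

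\begin{corollary}
\label{cor-graphs}
\begin{enumerate}
\item For fixed $k$ and all $R,D\geq1$ and $\ell\geq2$, there is a positive instance on a graph with $(\ell N)^{O(1)}$ states in which every strategy achieving the objective needs at least $N^{k\ell}/(\ell N)^{O(1)}$ memory elements.
\item Under SETH, for no $\varepsilon>0$ can graphs with rewards in $\{0,1\}$ and $D=1$ be solved in time $2^{(1-\varepsilon)W}(|S|\,W)^{O(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For item~1, let $\reg$ count cyclically through all values of its register. By Lemma~\ref{lem-balance}(1), the map $\enc$ takes at least $N^\ell/(L+1)$ values. So in a run satisfying the objective, at least $N^{k\ell}/(L+1)^k$ different factors of length $W$ occur infinitely often. A strategy with $M$ memory elements produces an ultimately periodic run of period at most $M|S|$, which has at most $M|S|$ such factors.

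For item~2, let Player~$\Box$ write an assignment into a register with $n$ bits. The control then evaluates the formula and enters the bad state if it is false. Proposition~\ref{prop-register} gives a graph of polynomial size with $W=n$.
\end{proof}

\subsection{The Unconditional Lower Bound for Games}
\label{sec-diagonal}

A register with $N^m$ possible values suffices to simulate $N^m$ steps of a RAM. The following lemma is an adaptation of~\cite{HKO,Heath} to register games, and it is proved in Appendix~\ref{app-ram}.

\begin{lemma}
\label{lem-ram}
Given a RAM program $\calP$, an input $\xi$, and numbers $b,m\geq1$ and $N\geq2$ in unary, one can construct in polynomial time a register game with $m$ digits in base $N$ with the following property. If $\calP$ halts on $\xi$ within $bN^m$ steps and handles only numbers below $2^b$, then Player~$\Box$ wins iff $\calP$ rejects $\xi$.
\end{lemma}

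\begin{proof}[Proof of Theorem~\ref{thm-time}]
Let $\calP$ be the following program. Its input is $\xi=(e,\gamma,R,D,\ell)$, where $e$ is the code of a program and $\gamma$ is an integer that is at least the length of $e$. It applies Lemma~\ref{lem-ram} to the program $e$ and the input $\xi$, with $N=RD+1$, $m=k\ell$ and $b=\gamma\ell N$. It then applies Proposition~\ref{prop-register} and obtains an instance $I$ with the prescribed $\mu$ and $\nu$. Finally, it runs $\calA$ on $I$, and accepts iff $\calA$ reports that $I$ is positive.

There is a constant $c$, depending only on $k$, such that $\tau=(\gamma\ell N)^c$ bounds the length of $\xi$, the size of $I$, and the time needed to build $I$. Now let $e$ be the code of $\calP$ itself, and let $\gamma$ be a sufficiently large constant depending on $\calA$ and $k$.

If $\tau>N^{k\ell}$, add $\tau$ unreachable states to $I$. Then $\calA$ needs more than $N^{k\ell}$ steps just to read the instance.

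Let $\tau\leq N^{k\ell}$, and suppose that $\calA$ makes at most $N^{k\ell}$ steps on $I$. Then $\calP$ halts on $\xi$ in $O(N^{k\ell})$ steps and handles numbers of $O(k\ell\log N)$ bits. The hidden constants do not depend on $\gamma$, $R$, $D$ or $\ell$. Since $\gamma$ is large, the hypothesis of Lemma~\ref{lem-ram} holds. Thus $I$ is positive iff $\calP$ rejects $\xi$, which happens iff $\calA$ reports that $I$ is not positive. This contradicts the correctness of $\calA$.

In both cases the instance has at most $2\tau$ states, so we can take $K=2\gamma^c$.
\end{proof}

The proof uses the correctness of $\calA$ only on the instance $I$. Hence the bound also applies to algorithms designed for particular values of the parameters, such as $k=R=D=1$. Fixing a large $\ell$ and letting $R$ grow also shows that, even with unary numbers, games cannot be solved in time $g(W/D)$ multiplied by a polynomial in the input size, for any function $g$.

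\newpage
\appendix
\begin{center}
\LARGE\bfseries Technical Appendix
\end{center}

\section{Proofs for Section~\ref{sec-register}}
\label{app-register}

\begin{proof}[Proof of Lemma~\ref{lem-balance}]
We map $x$ to the middle element of its symmetric chain~\cite{BTK,GK}. The argument for item~2 follows the approach of~\cite{BCS}.

Write each entry $a$ of $x$ as $1^a0^{Q-a}$, and concatenate these words. This identifies $x$ with a string of $L$ bits containing $|x|$ ones, and $\|x-x'\|_1$ becomes the Hamming distance. Read $0$ as an opening and $1$ as a closing bracket, and match brackets in the usual way. Let $U$ be the set of unmatched positions, and let $h=(L-|U|)/2$ be the number of matched pairs. On $U$, the string has the form $1\ldots10\ldots0$.

For $h\leq w\leq L-h$, obtain $x[w]$ from $x$ by writing ones on the first $w-h$ positions of $U$ and zeros on the rest of $U$. This string has $w$ ones and the same matched pairs as $x$. It represents an element of $X$, because a factor $01$ inside an entry would be a matched pair, and hence would also occur in $x$. Since $h\leq t\leq L-h$, we may put $\enc(x)=x[t]$. Then $x=\enc(x)[\,|x|\,]$.

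A one is unmatched iff the prefix ending with it has a larger excess of ones over zeros than every shorter prefix. The symmetric condition on suffixes characterises unmatched zeros. So $x[w]$ can be computed from $x$ and $w$ with a constant number of counters, which proves item~1.

For item~2, let the two strings be $u0v$ and $u1v$, with sets of unmatched positions $U$ and $U'$. Pairs matched inside $u$ or inside $v$ are matched in both strings. Unmatched ones of $u$ and unmatched zeros of $v$ are unmatched in both. On the remaining positions, the strings read $0^\alpha\,0\,1^\beta$ and $0^\alpha\,1\,1^\beta$ for some $\alpha,\beta\geq0$. Among these positions, the unmatched ones are, respectively,
\begin{itemize}
\item the first $\alpha-\beta+1$ and the first $\alpha-\beta-1$, if $\alpha>\beta$;
\item the first position and the last position, if $\alpha=\beta$;
\item the last $\beta-\alpha-1$ and the last $\beta-\alpha+1$, if $\alpha<\beta$.
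\end{itemize}
Hence $|U\triangle U'|\leq2$. Outside $U\cap U'$, the two encodings can differ only on $U\triangle U'$ and at the changed bit, so in at most three positions. Both encodings have $t$ ones, so their numbers of ones on $U\cap U'$ differ by at most three. There both have the form $1\ldots10\ldots0$, and thus they differ in at most three further positions.
\end{proof}

\section{Proofs for Section~\ref{sec-diagonal}}
\label{app-ram}

As in~\cite{HKO,Heath}, we arrange that every stored value is read at most once, and route the reads through a permutation network. In addition, we need to follow each wire of the network by changing its name in place, since the register has room for only one name.

\begin{proof}[Proof of Lemma~\ref{lem-ram}]
The construction does not require running $\calP$. To describe it and prove it correct, we assume that $\calP$ satisfies the bounds in the lemma.

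\smallskip
\emph{Step 1: reading each value at most once.}
We simulate $\calP$ by a processor that runs through states $s_0,\dots,s_T$, which are bit strings of a fixed polynomial length. The memory of $\calP$ is kept in the leaves of a binary tree of depth $b$. The state $s_i$ contains the time $i$ and may \emph{publish} one node of this tree. An inner node consists of two pointers. A pointer is either the time at which the child was published, or null, which stands for a subtree containing only zeros. The processor holds the pointer to the root.

To read or write an address, the processor fetches and buffers the nodes on the path from the root to that address, one per step. A null pointer needs no fetch. It then publishes new copies of these $b+1$ nodes, from the leaf upwards and one per step. Each new inner node points to the new copy of one child and to the unchanged other child. Finally, the processor updates the root pointer. The fetched nodes are now unreachable, and are never fetched again.

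The processor writes $\xi$ into memory and then executes $\calP$, using $O(b)$ steps per instruction. Thus $T=O(b(|\xi|+bN^m))$, and the following holds.
\begin{itemize}
\item Only $s_T$ is a halting state, and a designated bit is set exactly in accepting halting states.
\item For $i<T$, the state $s_i$ specifies either no fetch or a fetch from a time $p(i)\leq i$. No time is fetched twice.
\item The state $s_{i+1}$ is computable in polynomial time from $s_i$ and, if there is a fetch, $s_{p(i)}$.
\end{itemize}
Choose the least $d>m$ such that $N^{d-1}$ exceeds the above bound on $T$. Then $N^{d-m}$ is polynomial. So we may use a register with $d$ digits, keeping $d-m$ of them in the control. We identify words of $d$ digits with numbers below $N^d$. For steps without a fetch, put $p(i)=N^{d-1}+i$. Now $p$ is an injection from $\{0,\dots,T-1\}$ to $\{0,\dots,N^d-1\}$.

\smallskip
\emph{Step 2: disjoint routes.}
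For $i<T$ and $0\leq j\leq d$, let $v_j(i)$ consist of the first $j$ digits of $p(i)$, and put
\[
  r_j(i)=\big|\{i'<i\mid v_j(i')=v_j(i)\}\big|.
\]
As $p$ is injective, $r_j(i)<N^{d-j}$. Let $z_j(i)$ be the word $v_j(i)$ followed by $r_j(i)$ written with $d-j$ digits. Each $z_j$ is injective, $z_0(i)=i$, and $z_d(i)=p(i)$.

The \emph{route} of $i$ visits the \emph{main nodes} $(j,z_j(i))$ for $j=0,\dots,d$. Between main nodes $j$ and $j+1$, it visits the \emph{intermediate nodes} $(j,h,a,z)$ for $h=1,\dots,d-j-1$. Here $a$ is digit number $j+1$ of $p(i)$, and $z$ is $z_j(i)$ with its last $h$ digits replaced by those of $r_{j+1}(i)$. The words of consecutive nodes of a route differ in at most one digit.

Different routes share no node. For main nodes, this is the injectivity of $z_j$. Suppose that the routes of $i<i'$ share $(j,h,a,z)$. Then $v_{j+1}(i)=v_{j+1}(i')$, and the numbers $r_j(i)$ and $r_j(i')$ agree except in their last $h$ digits. Hence
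\[
  0<r_{j+1}(i')-r_{j+1}(i)\leq r_j(i')-r_j(i)<N^h.
\]
But $r_{j+1}(i)$ and $r_{j+1}(i')$ have the same last $h$ digits, a contradiction.

\smallskip
\emph{Step 3: local rules.}
We introduce \emph{cells} $\St(z)$ for all words $z$, and $\Fwd(u)$ and $\Back(u)$ for all possible nodes $u$ with first coordinate $j<d$. We use $\Back(d,z)$ as another name for $\St(z)$. The following cells have a \emph{value}, and no others do.
\begin{itemize}
\item For $i\leq T$, the value of $\St(i)$ is $s_i$.
\item If $u$ lies on the route of $i$ and has first coordinate $j<d$, the value of $\Fwd(u)$ consists of $p(i)$ and the table $C$ given by $C[a]=|\{i'\leq i\mid v_{j+1}(i')=v_j(i)\,a\}|$ for $0\leq a<N$.
\item If $u$ lies on the route of a step $i$ with a fetch, the value of $\Back(u)$ is $s_{p(i)}$.
\end{itemize}
The values are well defined because routes are disjoint, and we pad them to a common polynomial length. If $a$ is digit number $j+1$ of $p(i)$, then $r_{j+1}(i)=C[a]-1$. So $u$ and the value of $\Fwd(u)$ determine the next node $u^+$ of the route. The values obey the following rules.
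\begin{enumerate}
\item $\St(0)$ has value $s_0$. If $\St(i)$ is not halting, then $\St(i+1)$ is computed from $\St(i)$ and, if there is a fetch, from $\Back(0,i)$.
\item For an intermediate node $u$, the value of $\Fwd(u)$ is copied from any $\Fwd(u')$ whose value gives $(u')^+=u$.
\item Let $u=(j,z)$ be a main node with $j<d$. The number $p(i)$ in $\Fwd(u)$ is taken from the non-halting state $\St(z)$ if $j=0$, and otherwise from any $\Fwd(u')$ whose value gives $(u')^+=u$. For the table, start with zeros if the last $d-j$ digits of $z$ are zero, and with the table of $\Fwd(j,z-1)$ otherwise. Then add one to the entry indexed by digit number $j+1$ of $p(i)$.
\item The value of $\Back(u)$ is copied from $\Back(u^+)$, where $u^+$ is given by $\Fwd(u)$.
\end{enumerate}
Rule~3 is correct because, when $r_j(i)>0$, the node $(j,z_j(i)-1)$ lies on the route of the last $i'<i$ with $v_j(i')=v_j(i)$.

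The name of a cell consists of a word of $d$ digits and a \emph{tag} from a set of polynomial size. Each rule has at most two premises. The word of a premise is obtained from the word of the conclusion by overwriting at most one digit or by subtracting one. An \emph{option} specifies a rule, the tags of its premises, and these modifications (with subtraction modulo $N^d$). There are polynomially many options.

For each tag and option we construct, in polynomial time, a circuit of NAND gates and constants. Its inputs are the word of the cell and the values of the premises. It outputs a \emph{validity bit}, which says whether the premises form a correct application of the rule, and the value given by the rule. These circuits have two properties.
\begin{itemize}
\item[(A)] If the premises have values, and the validity bit on these values is $1$, then the cell has a value, and the circuit outputs it.
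\item[(B)] The cells with values can be ordered so that each has a valid option whose premises come earlier.
\end{itemize}
For (A), note that a cell $\Fwd(u')$ with a value lies on the route of a unique $i$, and $(u')^+$ lies on the same route. Moreover, the $\Back$ cells of this route have values only if step $i$ has a fetch; for the last node, this holds because otherwise $p(i)>T$. Property~(A) now follows from the definition of the values. For (B), take $i=0,1,\dots,T$ in turn. List $\St(i)$, then (if $i<T$) the $\Fwd$ cells along the route of $i$, and then, if there is a fetch, its $\Back$ cells in reverse order. The cell $\Back(d,p(i))=\St(p(i))$ has already been listed, since $p(i)\leq i$.

\smallskip
\emph{Step 4: the register game.}
Player~$\Diamond$ defends \emph{claims} of the form ``this cell has a value, and bit $q$ of the value is $\beta$''. The word of the cell is in the register, and everything else is in the control.

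Player~$\Diamond$ chooses an option. Player~$\Box$ may doubt that one of the premises has a value. Then the register is changed in place to the word of that premise, and Player~$\Diamond$ must make a claim about its first bit. Otherwise, Player~$\Box$ selects either the validity bit, claimed to be $1$, or output bit $q$, claimed to be $\beta$, and the play descends through the circuit.
\begin{itemize}
\item At a gate, Player~$\Diamond$ claims bits for its inputs that yield the claimed output, and Player~$\Box$ selects one input.
\item At a constant or a bit of the word, the claimed bit is tested. The play enters the bad state if it is correct, and loops safely otherwise.
\item At a bit of a premise, the register is changed to the word of that premise, and the play continues with the corresponding claim.
\end{itemize}
The control has polynomial size and can be built in polynomial time.

Player~$\Diamond$ can force the bad state from a claim iff the claim is true. If it is true, he uses the options from (B) and the true values of all gates. Each new claim is true and concerns an earlier cell, so the play reaches the bad state.

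For the converse, the game is finite, so we may use induction on the number of moves within which he forces the bad state. Consider the option he chooses. He wins when a premise is doubted, so all premises have values by the induction hypothesis. Evaluate the circuit on these values. Every claim about a circuit input reached by his strategy is true, by the direct test or by the induction hypothesis. Since Player~$\Box$ may select either input of a gate, every claim about a gate reached by his strategy is true as well. So the validity bit is $1$ and output bit $q$ is $\beta$. By (A), the claim is true.

The game starts by letting Player~$\Diamond$ write any word $z$ into the register, digit by digit. He then claims that the acceptance bit of $\St(z)$ is set. He can force the bad state iff $\calP$ accepts $\xi$. Since safety games are determined, Player~$\Box$ wins iff $\calP$ rejects $\xi$.
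\end{proof}

\end{document}
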